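\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, natbib, fullpage, hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\BR}{\mathrm{BR}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Swap Regret for All Downstream Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of publishing one sequence of $d$-dimensional forecasts such that every agent who acts on them has low swap regret, whatever their utility function. The main theorem of \citet{roth2024} guarantees average swap regret $\tilde O(T^{-1/3})$, in any dimension, to all agents who smoothly best respond. We give a short proof of a stronger statement. A continuum of gamblers bets against the forecasts, and each forecast is a fixed point at which their average wealth cannot grow. An agent with high regret would make some gambler rich, and by convexity a rich gambler has too many rich neighbors. The proof discretizes nothing, and its only outside tool is Brouwer's theorem. The forecaster is deterministic and needs no bound on the number of actions. An agent with $n$ actions has regret $\tilde O(\sqrt{nd/T})$, plus the error of their own smoothing.

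Separately, we show that adding a little noise gives the same rate for agents who best respond exactly. This improves the bound of \citet{rivkin2026} by a factor of $\sqrt d$, up to logarithms.
\end{abstract}

\section{Introduction}

A decision maker has low \emph{swap regret} if, looking back, they would have gained little by replacing each of their actions with some other action every time they played it. An agent can secure this by running an algorithm designed for their own utility function \citep{blum2007}. It would be more convenient if one public forecast could secure it for everyone, with each agent simply acting as though the forecast were right.

Calibrated forecasts have this property \citep{foster1997}, but calibration cannot be achieved at the rate $T^{-1/2}$ even in one dimension \citep{qiao2021}, and its known rates worsen quickly as the dimension grows. \citet{roth2024} showed that calibration is unnecessary. Their main theorem gives every \emph{smoothly} responding agent swap regret $\tilde O(T^{-1/3})$, with only polynomial dependence on the dimension. Its proof discretizes the forecasts, the utility functions, and the agents' action probabilities. It then calls the unbiased prediction algorithm of \citet{noarov2023} on the resulting events, and uses five lemmas to pass from bias back to regret. How much of this does the theorem need?

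\subsection{Our Contributions}

We show that none of these discretizations is needed, and neither is a subroutine for unbiased prediction. Our proof (Section~\ref{sec:smooth}) has three steps.
\begin{enumerate}
\item A fixed point keeps the \emph{average} wealth of a population of gamblers at most $1$.
\item The gamblers with $n$ actions form a convex body of dimension $O(nd)$. Shrinking this body toward any one of them shows that \emph{every} gambler's wealth is at most $T^{O(nd)}$.
\item Beyond the error of smoothing, regret $r$ would give some gambler wealth $e^{\Omega(r^2T)}$.
\end{enumerate}
Comparing the last two steps gives $r=\tilde O(\sqrt{nd/T})$ (Theorem~\ref{thm:main}). This implies the guarantee of Roth and Shi, with a better dependence on every parameter.

Section~\ref{sec:exact} is not needed for that proof. There we extend the argument to agents who best respond exactly (Theorem~\ref{thm:exact}), which also recovers the regret rates of Roth and Shi's other three results.

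\subsection{Related Work}

Forecasting for unknown agents without calibration was studied for external regret by \citet{kleinberg2023}, and for swap regret by \citet{roth2024}. For binary outcomes, \citet{hu2024} removed the dependence on the number of actions.

The closest later work is that of \citet{rivkin2026}. Given a bound $k$ on the number of actions, they obtain swap regret $\tilde O(d\sqrt{k/T})$ for exact best responders. They restrict forecasts to a grid, count the best response partitions of the grid with a hyperplane arrangement, and control the bias of all partitions by multi-objective optimization. A logistic agent is a mixture of exact best responders, so their method also gives the exponent $1/2$ for such agents, and we do not claim that exponent as new. Our proof for smooth agents needs no grid, no counting and no online learning subroutine. It also gives $\sqrt d$ in place of $d$, matching the dependence in Roth and Shi's theorem.

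Each of our steps adapts a known idea. Choosing a forecast so that a continuous betting strategy cannot profit is \emph{defensive forecasting} \citep{levin1976,vovk2005,kakade2008}, and the fixed point we use is the ``outgoing'' fixed point of \citet{foster2021}. The shrinking argument is the analysis by \citet{blum1999} of the universal portfolio of \citet{cover1991}. Deriving a square-root bound from a wealth bound is standard in online learning \citep{cesabianchi2007,orabona2016}. \citet{noarov2023} already allow events with fractional values, and \citet{farina2026} obtain regret bounds from one test per deviation. Our contribution is to treat the unknown agent's utility function, together with the deviation and the size of the bet, as a point of one convex body, so that a single volume estimate handles all of them.

\section{Model and Preliminaries}

\subsection{Predictions and Decisions}

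We use the model of \citet{roth2024}. Forecasts and outcomes lie in a compact convex set $\cC\subseteq[0,1]^d$ with more than one point. In each round $t=1,\dots,T$, the forecaster announces $\hat y_t\in\cC$, agents act, and an adversary reveals $y_t\in\cC$. The adversary may know the forecaster's algorithm and the whole past, but not the random bits (if any) that the forecaster uses in round $t$.

An agent has an action set $[n]=\{1,\dots,n\}$ and a utility function in
\[
\cU_n=\{u:[n]\times\cC\to[0,1] \;:\; u(a,\cdot)\text{ is affine for every }a\}.
\]
We write $\ell\in(0,1]$ for any bound on $|u(a,y)-u(a,y')|$ over all $a,y,y'$. One can always take $\ell=1$. If $u$ is $L$-Lipschitz in the $\ell_\infty$ norm, as Roth and Shi assume, one can take $\ell=\min\{1,L\}$.

\begin{definition}[Swap Regret]
If an agent with utility $u\in\cU_n$ plays the distributions $q_1,\dots,q_T$ over $[n]$, their regret to a map $\phi:[n]\to[n]$ is
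\[
\Reg(u,\phi)=\frac1T\sum_{t=1}^T\E_{a\sim q_t}\big[u(\phi(a),y_t)-u(a,y_t)\big].
\]
Their swap regret is $\max_\phi\Reg(u,\phi)$.
\end{definition}

Passing to the affine hull of $\cC$ can only lower $d$, so in the proofs we assume that $\cC$ has nonempty interior. Then $\cU_n$ is a compact convex body in a space of dimension $n(d+1)$: it is the sup-norm ball of radius $1/2$ around the constant $1/2$. In particular it carries a uniform distribution. For $f\in\cU_n$ we write $\nabla f_a$ for the gradient of $f(a,\cdot)$. These gradients are bounded, uniformly in $n$, because $\cU_1$ is compact.

\subsection{Smooth Best Response}

\begin{definition}[Logistic Response]
Fix $\eta>0$. Given a forecast $p$, a logistic agent with utility $u\in\cU_n$ plays the distribution $q(u,p)$ defined by
\[
q_a(u,p)=\frac{\exp(\eta\, u(a,p))}{\sum_{b=1}^n\exp(\eta\, u(b,p))}.
\]
\end{definition}

This is the standard model of quantal response \citep{mckelvey1995}. The result we set out to prove is the following.

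\begin{theorem}[{\citealp[Theorem 7]{roth2024}}]\label{thm:rs}
Fix $k$, $T$ and $L\ge1$, and let $\eta=(1+\ln k)\sqrt T$. There is a forecaster under which every logistic agent with $n\le k$ actions and an $L$-Lipschitz utility has swap regret
\[
O\left(\frac{nL\sqrt{Ldk\ln(TLdk)}}{T^{1/3}}\right).
\]
\end{theorem}

Roth and Shi obtain this guarantee from an instance of the algorithm of \citet{noarov2023}; we will obtain it from a different forecaster. We have made the normalization $L\ge1$ explicit. Some lower bound on $L$ is necessary, since a logistic agent makes mistakes even when their utility does not depend on the outcome.

\section{Predictions for Smoothly Responding Agents}\label{sec:smooth}

\begin{theorem}\label{thm:main}
There is a deterministic forecaster, depending only on $\cC$ and $\eta$, such that for every $T$ and every sequence of outcomes, every logistic agent with any number $n$ of actions and any utility $u\in\cU_n$ has
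\[
\max_{\phi}\Reg(u,\phi)\le\frac{\ln n}{\eta}+11\,\ell\sqrt{\frac{nd\ln\big(2(\eta+1)T\big)}{T}}.
\]
\end{theorem}

For $\eta=(1+\ln k)\sqrt T$ and $n\le k$, the right side is $O\big(\sqrt{nd\ln(2kT)/T}\big)$, so Theorem~\ref{thm:rs} follows.

\subsection{The Forecaster}

A \emph{gambler} is a pair $\theta=(v,f)\in\cU_n\times\cU_n$, for some $n$. The gambler imitates a logistic agent with utility $v$, and bets that $f$, at the action played, will be larger at the outcome than at the forecast. We call $f$ the \emph{stake}. On forecast $p$ and outcome $y$, the gambler's wealth is multiplied by
\[
m_\theta(p,y)=\sum_{a=1}^n q_a(v,p)\big(1+f(a,y)-f(a,p)\big).
\]
Each term in parentheses lies in $[0,2]$. The wealth after $t$ rounds is $W_t(\theta)=\prod_{s\le t}m_\theta(\hat y_s,y_s)$, with $W_0=1$. We write $\E_\theta$ for the average over a random gambler, drawn by choosing $n\ge1$ with probability $2^{-n}$ and then $\theta$ uniformly from $\cU_n\times\cU_n$. The forecaster is given by the next lemma.

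\begin{lemma}\label{lem:fixed}
In each round $t$ there is a forecast $\hat y_t\in\cC$ such that $\E_\theta W_t(\theta)\le\E_\theta W_{t-1}(\theta)$ for every outcome $y_t\in\cC$. Forecasting in this way gives $\E_\theta W_T(\theta)\le1$.
\end{lemma}

\begin{proof}
Let $G_t(p)=\E_\theta\big[W_{t-1}(\theta)\sum_a q_a(v,p)\nabla f_a\big]$. The integrand is bounded and continuous in $p$, so $G_t$ is continuous. Let $\Pi$ be the Euclidean projection onto $\cC$. By Brouwer's theorem, the continuous map $p\mapsto\Pi(p+G_t(p))$ from the compact convex set $\cC$ to itself has a fixed point $\hat y_t$. Projections satisfy $\langle x-\Pi x,\,y-\Pi x\rangle\le0$ for all $y\in\cC$, and taking $x=\hat y_t+G_t(\hat y_t)$ gives
\begin{equation}\label{eq:outgoing}
\langle G_t(\hat y_t),\,y-\hat y_t\rangle\le0\qquad\text{for all }y\in\cC.
\end{equation}
Since stakes are affine, the left side at $y=y_t$ equals $\E_\theta W_t(\theta)-\E_\theta W_{t-1}(\theta)$.
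\end{proof}

\subsection{Bounding the Wealth of Every Gambler}

Next we pass from the average gambler to an arbitrary one.

\begin{lemma}\label{lem:shrink}
Every gambler $\theta\in\cU_n\times\cU_n$ has $W_T(\theta)\le\big(2(\eta+1)T\big)^{7nd}$.
\end{lemma}

\begin{proof}
Let $\theta=(v,f)$ and $\eps=1/(2(\eta+1)T)\le 1/2$. By convexity, the set
\[
S=(1-\eps)\theta+\eps\,(\cU_n\times\cU_n)
\]
lies inside $\cU_n\times\cU_n$. It is a copy of that body scaled by $\eps$, so a random gambler lands in $S$ with probability $2^{-n}\eps^{2n(d+1)}$.

Take any $\theta'=(v',f')\in S$. Since $|v'-v|\le\eps$ everywhere, the numerator and denominator of $q_a$ each change by a factor of at most $e^{\eta\eps}$. The quantity $1+f(a,y)-f(a,p)$ is affine in $f$ and nonnegative on all of $\cU_n$. These two facts give
\[
q_a(v',p)\ge e^{-2\eta\eps}q_a(v,p),\qquad 1+f'(a,y)-f'(a,p)\ge(1-\eps)\big(1+f(a,y)-f(a,p)\big).
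\]
As $1-\eps\ge e^{-2\eps}$, we get $m_{\theta'}\ge e^{-1/T}m_\theta$, and hence $W_T(\theta')\ge W_T(\theta)/e$. Average wealth is at most $1$ by Lemma~\ref{lem:fixed}, and wealth is nonnegative, so
\[
W_T(\theta)\le e\,2^n\eps^{-2n(d+1)}\le\eps^{-2-n-2n(d+1)}\le\eps^{-7nd}.\qedhere
\]
\end{proof}

\subsection{Connecting Wealth and Agent Swap Regret}

The last lemma says that if no stake makes much money, then an agent's true regret is close to the regret that the forecasts predict. It holds for any way of choosing actions.

\begin{lemma}\label{lem:regret}
Let $q_1,\dots,q_T$ be distributions over $[n]$ such that
\[
\prod_{t=1}^T\E_{a\sim q_t}\big[1+f(a,y_t)-f(a,\hat y_t)\big]\le e^B\qquad\text{for all }f\in\cU_n.
\]
Fix $u\in\cU_n$ and $\phi$, and let $g(a,y)=u(\phi(a),y)-u(a,y)$. Then an agent who plays $q_1,\dots,q_T$ has
\[
\Reg(u,\phi)\le\frac1T\sum_{t=1}^T\E_{a\sim q_t}\big[g(a,\hat y_t)\big]+4\ell\sqrt{B/T}.
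\]
\end{lemma}

\begin{proof}
Let $x_t=\E_{a\sim q_t}[g(a,y_t)-g(a,\hat y_t)]$, and let $x$ be the mean of $x_1,\dots,x_T$. We must show $x\le4\ell\sqrt{B/T}$. Each $g(a,\cdot)$ varies by at most $2\ell$, so $|x_t|\le2\ell$. Set $\lambda=x/(8\ell^2)$. Then $|\lambda|\le1/(4\ell)$, so the stake
\[
f(a,y)=\tfrac12+\lambda\big(g(a,y)-g(a,y_1)\big)
\]
belongs to $\cU_n$. Its $t$-th factor is $1+\lambda x_t$. Using $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$,
\[
B\ge\sum_{t=1}^T\ln(1+\lambda x_t)\ge T\big(\lambda x-4\ell^2\lambda^2\big)=\frac{Tx^2}{16\ell^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $q_t=q(u,\hat y_t)$, the product in Lemma~\ref{lem:regret} is the wealth of the gambler $(u,f)$. By Lemma~\ref{lem:shrink} we may take $B=7nd\ln(2(\eta+1)T)$, and $4\sqrt7<11$. It remains to bound the predicted regret. Writing $q=q(u,p)$,
\[
\E_{a\sim q}[g(a,p)]=\frac1\eta\sum_a q_a\ln\frac{q_{\phi(a)}}{q_a}\le\frac1\eta\sum_a q_a\ln\frac1{q_a}\le\frac{\ln n}{\eta}.\qedhere
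\]
\end{proof}

This completes the proof of the main theorem. The two remarks below use the fact that the stake chosen in Lemma~\ref{lem:regret} is \emph{mild}: it satisfies $|f(a,y)-f(a,p)|\le1/2$ for all $a,y,p$.

\begin{remark}[Other smooth responses]
Roth and Shi note that their result extends to other Lipschitz approximate best responses. So does ours. Suppose that, for each $n$, agents use a known rule that loses at most $\gamma$ against the best response and is $\kappa$-Lipschitz as a map from payoff vectors (in $\ell_\infty$) to distributions (in $\ell_1$). For a mild stake we have $m_\theta\ge1/2$, and moving $v$ by $\eps$ changes $m_\theta$ by at most $\kappa\eps/2$. The factor $e^{-2\eta\eps}$ in Lemma~\ref{lem:shrink} thus becomes $1-\kappa\eps\ge e^{-2\kappa\eps}$, where now $\eps=1/(2(\kappa+1)T)$. Theorem~\ref{thm:main} follows with $\gamma$ in place of $(\ln n)/\eta$, and $\kappa$ in place of $\eta$ inside the logarithm.
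\end{remark}

\begin{remark}[Running time]
Suppose $T$ and a bound $k$ on $n$ are known, and $\cC$ is a cube or a simplex. For each $n\le k$, draw gamblers from a sup-norm $\eps$-net of size $(2d/\eps)^{O(nd)}$, where $\eps=1/(8(\eta+1)T)$. A gambler with a mild stake has a neighbor in the net whose multipliers are at least $(1-4\eps)e^{-2\eta\eps}\ge e^{-1/T}$ times as large, and this neighbor can replace the set $S$. We may also allow an error of $\E_\theta W_{t-1}/T$ in \eqref{eq:outgoing}, at the cost of a factor $e$ in total wealth. Grid search finds such a point, because $G_t/\E_\theta W_{t-1}$ is bounded and Lipschitz with constants polynomial in $d$ and $\eta$. The regret bound changes by a constant and by a factor $d$ inside the logarithm. Each round takes $(2(\eta+1)dT)^{O(kd)}$ operations, which is comparable to the number of events Roth and Shi use.
\end{remark}

\section{Predictions for Best Responding Agents}\label{sec:exact}

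We now turn to agents who play $\BR(v,p)=\arg\max_a v(a,p)$, with ties going to the smallest index. The function $v$ may be the agent's own utility or an approximation to it.

\begin{theorem}\label{thm:exact}
There is a randomized forecaster, depending only on $\cC$ and $T$, such that for every adversary and every $\beta\in(0,1)$, the following holds with probability at least $1-\beta$. For all $n$, all $u\in\cU_n$, all $\delta\ge0$, and all $v:[n]\times\cC\to\R$ that are affine in the second argument with $|u-v|\le\delta$ everywhere, an agent who plays $\BR(v,\hat y_t)$ has
\[
\max_\phi\Reg(u,\phi)\le2\delta+O\left(\ell\sqrt{\frac{nd\ln(2ndT)+\ln(1/\beta)}{T}}\right).
\]
\end{theorem}

Taking $\delta=0$ gives the regret rates that \citet{roth2024} prove in one and two dimensions, and improves the latter. Taking $\delta=T^{-1/2}$ gives their rate for agents with discretized utilities. We do not match their polynomial running time for $d=1$.

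Best responses are discontinuous in both the forecast and the utility. We handle the first problem by blurring the forecast, as in \citet{kakade2008} and \citet{vovk2007}. For the second we count sign patterns in the space of utilities, as \citet{rivkin2026} do. They need a hyperplane for each of $T^{O(d)}$ grid points. After blurring, polynomially many hyperplanes suffice, and this saves the factor $\sqrt d$.

\subsection{Grouping Utility Functions}

Take a simplex of largest volume with vertices in $\cC$, and choose affine coordinates in which its vertices are $0,e_1,\dots,e_d$. Replacing $e_i$ by $y$ multiplies the volume by $|y_i|$, so $[0,1/d]^d\subseteq\cC\subseteq[-1,1]^d$. For $p\in\cC$, define the blurred point
\[
\tilde p=(1-1/T)\,p+Z/T\in\cC,\qquad Z\text{ uniform on }[0,1/d]^d.
\]

\begin{lemma}\label{lem:classes}
For each $n$, the functions $v:[n]\times\cC\to\R$ that are affine in the second argument can be partitioned into $(2ndT)^{O(nd)}$ classes with the following property. Each class $K$ has a closed set $X_K\subseteq\cC$ such that all members of $K$ have the same best response at every point outside $X_K$, and $\Pr[\tilde p\in X_K]\le1/T$ for all $p\in\cC$.
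\end{lemma}

\begin{proof}
Write an affine function as $h(y)=h_0+\sum_{i\ge1}h_iy_i$. To \emph{normalize} a nonzero $h$, divide it by $\max_{0\le i\le d}|h_i|$. For normalized $h$ and $0<\rho<1/2$,
\begin{equation}\label{eq:slab}
\Pr\big[|h(\tilde p)|\le\rho\big]\le4d^2T\rho.
\end{equation}
Indeed, if $|h_i|\ge1/(2d)$ for some $i\ge1$, then given the other coordinates of $Z$, the value $h(\tilde p)$ is uniform on an interval of length at least $1/(2d^2T)$. Otherwise $|h_0|=1$, and $|h|\ge1/2$ on all of $\cC$.

Let $M=8n^2d^3T^2$. Classify $v$ by the signs (in $\{-,0,+\}$) of all the numbers
\[
Mh_i-jh_{i'},\qquad\text{where } h=v(a,\cdot)-v(b,\cdot),\quad a,b\in[n],\quad 0\le i,i'\le d,\quad j\in\{-M,\dots,M\}.
\]
These are $N=n^2(d+1)^2(2M+1)$ linear forms in the $r=n(d+1)$ coefficients of $v$. Let $F(N,r)$ be the largest number of sign patterns that $N$ linear forms on $\R^r$ can have. The points with a given pattern form a convex set. So a new nonzero form splits a pattern only if that pattern occurs on its kernel, and then into at most three. Hence $F(N,r)\le F(N-1,r)+2F(N-1,r-1)$. Since $F(0,r)=F(N,0)=1$, induction gives $F(N,r)\le(2N+1)^r=(2ndT)^{O(nd)}$.

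Now let $h$ and $h'$ be the differences, for the same pair $a,b$, of two members of a class. The signs with $j\in\{0,\pm M\}$ determine the sign of each coefficient and which coefficients are largest in absolute value. So either $h=h'=0$, or after normalizing we have $h_{i'}=h'_{i'}=\pm1$ for some $i'$. In the latter case, the signs for this $i'$ show that $|h_i-h'_i|\le1/M$ for all $i$. Thus $|h-h'|\le\rho$ on $\cC$, where $\rho=(d+1)/M<1/2$.

Fix one member of $K$, and let $X_K$ be the set of points at which one of its normalized nonzero differences has absolute value at most $\rho$. Outside $X_K$, all members agree on every comparison between two actions, and so on the best response. By \eqref{eq:slab}, $\Pr[\tilde p\in X_K]\le n^2\cdot4d^2T\rho\le1/T$.
\end{proof}

\subsection{Predicting for Arbitrary Agents}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
A gambler is now a pair $\theta=(K,f)$. We draw $n$ with probability $2^{-n}$, then a uniform class $K$ and a uniform stake $f\in\cU_n$. Let $a_K(p)$ be the best response of a fixed member of $K$, and define wealth using the multipliers
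\[
m_\theta(p,y)=1+f(a_K(p),y)-f(a_K(p),p)+2\cdot\mathbf 1[p\in X_K]\ \in[0,4].
\]
The last term ensures that, for \emph{every} $v\in K$,
\begin{equation}\label{eq:dominate}
m_\theta(p,y)\ge1+f(\BR(v,p),y)-f(\BR(v,p),p).
\end{equation}

Let $G_t(p)=\E_\theta\big[W_{t-1}(\theta)\E_Z\nabla f_{a_K(\tilde p)}\big]$. This is continuous, because the law of $\tilde p$ varies continuously with $p$ in total variation. As in Lemma~\ref{lem:fixed}, some $p_t\in\cC$ satisfies $\langle G_t(p_t),y-p_t\rangle\le0$ for all $y\in\cC$. The forecaster takes the lexicographically first such point and announces $\hat y_t=\tilde p_t$, using a fresh $Z$.

For every $a$ we have $f(a,p_t)-f(a,\tilde p_t)=(f(a,p_t)-f(a,Z))/T\le1/T$. Together with Lemma~\ref{lem:classes}, this shows that for every $y_t$,
\[
\E_Z\E_\theta W_t\le(1+3/T)\E_\theta W_{t-1}+\langle G_t(p_t),y_t-p_t\rangle\le(1+3/T)\E_\theta W_{t-1}.
\]
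So $\E_\theta W_T$ has expectation at most $e^3$. By Markov's inequality, it is at most $e^3/\beta$ with probability at least $1-\beta$. Assume that this event holds.

We repeat the argument of Lemma~\ref{lem:shrink}, shrinking only the stake, with $\eps=1/(2T)$. The multiplier is affine and nonnegative in $f$, so every $f'\in(1-\eps)f+\eps\,\cU_n$ has $W_T(K,f')\ge(1-\eps)^TW_T(K,f)\ge W_T(K,f)/2$. Therefore, for all $n$, $K$ and $f$,
\[
W_T(K,f)\le2\cdot2^n\cdot(2ndT)^{O(nd)}\cdot(2T)^{n(d+1)}\cdot e^3/\beta.
\]
By \eqref{eq:dominate}, Lemma~\ref{lem:regret} applies to the actions $a_t=\BR(v,\hat y_t)$ with $B=O(nd\ln(2ndT)+\ln(1/\beta))$. Finally, $g(a_t,\hat y_t)\le v(\phi(a_t),\hat y_t)-v(a_t,\hat y_t)+2\delta\le2\delta$.
\end{proof}

\section{Discussion and Conclusion}

Swap regret for all smoothly responding agents follows from one fixed point per round and one volume estimate. Because that forecaster is deterministic, its guarantee holds even when the outcome depends on the current forecast. This is the situation in a repeated game, for which Roth and Shi suggest sending each player an independent sample of the forecast. With smooth agents, a single public forecast is enough.

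We have not addressed their question about computation. Like theirs, our method takes time exponential in the dimension, and the following remains open as far as we know:
\begin{quote}
Can all agents with at most $k$ actions be given swap regret $\mathrm{poly}(d,k)\cdot T^{-c}$, for an absolute constant $c>0$, by a forecaster that runs in time polynomial in $d$, $k$ and $T$?
\end{quote}

\end{document}
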